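\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=23cm,width=17cm,centering]{geometry}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gL}{\Lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\sT}{\mathsf{T}}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{center}
{\Large\sc Classifying the cluster-tilted algebras of Dynkin type $E$\\ up to derived equivalence by hand}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bastian, Holm and Ladkani proved that one polynomial, computed from the Cartan matrix, classifies the cluster-tilted algebras of type $E$ up to derived equivalence, and that derived equivalent ones are linked by good mutations. Their proof runs through the 2057 quivers of these types by computer. We give a proof that needs neither a computer nor a list of the quivers, and that treats $E_6$, $E_7$ and $E_8$ together. Each quiver consists of a vertex or a dissected polygon with branches of type $A$ attached. A few local moves shrink the polygon until a standard form is reached, and three numbers tell the standard forms apart.
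\end{abstract}

\section{Introduction}

\subsection{The problem}

A cluster-tilted algebra of Dynkin type is determined by its quiver \cite{BMR3}, and the quivers that occur are the mutations of Dynkin quivers. Mutation does not always preserve the derived category. When it is realized by the natural two-term tilting complex at the mutated vertex, it is called \emph{good}.

In type $A$, Buan and Vatne \cite{BV} obtained the derived equivalence classification from the shape of the quivers. In type $E$, Bastian, Holm and Ladkani \cite{BHL} generated the $67+416+1574$ quivers, computed their relations and Cartan matrices, and found the components of the graph of good mutations. Our aim is to replace this computation by an argument about the shape of the quivers.

\subsection{Main results}

The \emph{associated polynomial} of an algebra with invertible Cartan matrix $C$ is $\det C$ times the characteristic polynomial of $CC^{-T}$. We prove the main theorem of \cite{BHL} in full, including the invertibility of $C$.

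\begin{thm*}
Let $\gL$ and $\gL'$ be cluster-tilted algebras of Dynkin type $E$. Then each of the following statements implies the others.
\begin{enumerate}
\item[(a)] Their associated polynomials agree.
\item[(b)] The bilinear forms given by their Cartan matrices are equivalent over $\mathbb Z$.
\item[(c)] They are derived equivalent.
\item[(d)] Some sequence of good mutations leads from the quiver of $\gL$ to that of $\gL'$.
\end{enumerate}
\end{thm*}

The difficulty lies in (a)$\Rightarrow$(d). In Section~\ref{s:ass} we show that every quiver of type $E$ has a \emph{core}, and we describe some good mutations by local conditions. In Section~\ref{s:red} we take a quiver whose core is as small as good mutations allow, and show that it can be brought to a standard form. The main tool is a calculus of words in two signs for cores whose diagonals share a vertex. Section~\ref{s:inv} separates the standard forms. The argument has cases, but the only obstruction it uses to exclude a quiver is a tree of the wrong type.

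\subsection{Comparison with earlier work}

The theorem is due to \cite{BHL}, whose proof is the only one we know. The standard forms below are essentially the ones found there by computer. We use no result of that paper, and we do not recompute the number of algebras in each class.

The criterion in Proposition~\ref{p:crit} is Ladkani's \cite{La}; we include a proof of the direction we need. The description by a core and branches is modelled on Vatne's description of type $D$ \cite{Va}. The treatment of branches follows \cite{BV,BHLD}, where the instances of our moves in types $A$ and $D$ appear. For quivers that consist of a single dissected polygon, zigzag paths and versions of the moves (M1) and (M3) below are due to Schiffler and Serhiyenko \cite{SS}; see also Lu \cite{Lu}. Those papers study singularity categories, so their reductions need not preserve the derived category. What we add is a reduction in type $E$ by good mutations alone.

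\section{Assembling the proof}\label{s:ass}

The base field is algebraically closed, modules are right modules, and paths are composed from left to right. We write $\gL_Q$ for the cluster-tilted algebra with quiver $Q$, and $P_i=e_i\gL_Q$. The Cartan matrix has entries $C_{ij}=\dim e_i\gL_Qe_j$. Every statement has a dual, obtained by reversing all arrows, and we use duals without comment.

\subsection{Quivers of finite type}

A quiver has \emph{finite type} if each of its components is mutation equivalent to a Dynkin quiver. All quivers in this section have finite type. A \emph{face} is a chordless cycle, and it is \emph{long} if it is not a triangle. A \emph{block} is a bridge or a maximal $2$-connected subgraph. We use the following known facts.

\begin{enumerate}
\item[(F1)] Finite type passes to full subquivers. There are no multiple arrows, and all faces are oriented. A tree has finite type only if it is a Dynkin diagram, and different Dynkin diagrams are not mutation equivalent \cite{FZ,BGZ}.
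\item[(F2)] An arrow lies on at most two faces. Its \emph{complement} in a face is the path formed by the other arrows of that face. The algebra $\gL_Q$ is defined by these relations: the complement of an arrow lying on one face is zero, and the two complements of an arrow lying on two faces are equal. All $C_{ij}$ are at most $1$ \cite{BMR3}.
\item[(F3)] A $2$-connected graph that can be oriented so that all faces are oriented is built from a cycle by repeatedly gluing on a cycle along one edge \cite{Gu,Sp}.
\end{enumerate}

Hence a block other than a bridge is a polygon, cut into its faces by non-crossing diagonals. The \emph{border edges} lie on one face and the \emph{diagonals} on two. An \emph{ear} is a vertex whose two neighbours along the border are joined by a diagonal. A \emph{pendant} is a vertex of degree one.

Let $\sT_{p,q,r}$ be the tree with three arms of $p$, $q$ and $r$ vertices around a centre, so that $E_n=\sT_{1,2,n-4}$. Let $m\ge4$, and attach paths with $a,b\geq0$ new vertices to the vertices $0$ and $m-1$ of the cycle $0\to1\to\dots\to m-1\to0$. Mutating at $1,2,\dots,m-2$ in turn shows:
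\begin{equation}\label{e:tree}
\text{this quiver is mutation equivalent to }\sT_{a+1,\,b+1,\,m-3}.
\end{equation}
In particular, a cycle has type $D$, and for $m\ge5$ it cannot carry pendants at two adjacent vertices.

\subsection{Good mutations}

For $\gL=\gL_Q$ and a vertex $k$, consider the complex
\[
T_k^-=\Bigl(P_k\to\bigoplus_{j\to k}P_j\Bigr)\oplus\bigoplus_{i\ne k}P_i ,
\]
with $P_k$ in degree $-1$. If it is a tilting complex, its endomorphism algebra is denoted by $\mu_k^-(\gL)$. Dually, $\mu_k^+(\gL)=\mu^-_k(\gL^{op})^{op}$. The mutation of $Q$ at $k$ is \emph{good} if $\gL_{\mu_kQ}$ is isomorphic to one of these two algebras. We write $Q\sim Q'$ if $Q$ and $Q'$ are connected by good mutations, up to isomorphism.

Call $k$ \emph{in-regular} if for every non-zero path $p$ starting at $k$ there is an arrow $\alpha$ ending at $k$ with $\alpha p\neq0$. The dual notion is \emph{out-regular}.

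\begin{prop}[Ladkani]\label{p:crit}
If $k$ is in-regular in $Q$ and out-regular in $\mu_kQ$, then the mutation at $k$ is good in both directions.
\end{prop}

\begin{proof}
Write $\gL_Q=\End T$ in the cluster category, where $T=M\oplus X$ and $X$ is the summand at $k$. Let $X\xrightarrow{f}B\xrightarrow{g}X^*\to X[1]$ be the exchange triangle. Here $B\in\add M$, and $T'=M\oplus X^*$ is cluster-tilting with $\End T'=\gL_{\mu_kQ}$ \cite{BMRRT,BMR2}. The functor $F=\Hom(T,-)$ identifies the quotient of the cluster category by $\add T[1]$ with the module category of $\gL_Q$ \cite{BMR1}.

As Cartan entries are at most $1$, the hypotheses say that $Ff$ and $\Hom(g,T')$ are injective. The first gives $T_k^-\simeq FT'$. This module has projective dimension at most one and as many summands as $T$. It is rigid because $\Hom(f,T')$ is surjective, so it is a tilting module.

An endomorphism of $T'$ that factors through $\add T[1]$ vanishes on $M$, since $\Hom(M,T[1])=0$. For the same reason its restriction to $X^*$ is killed by $g$, and so it is zero. Thus $\mu_k^-(\gL_Q)\simeq\End T'$. The same argument for the opposite quivers gives $\mu_k^+(\gL_{\mu_kQ})\simeq\gL_Q$.
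\end{proof}

A \emph{zigzag at $k$} is a walk $(k,z,w,t)$ in which $zw$ is a diagonal, and $kz$ and $wt$ are border edges, one on each face of $zw$. It is a directed path, in one direction or the other.

\begin{lemma}\label{l:reg}
Each of the following conditions makes $k$ in-regular.
\begin{enumerate}
\item[(R1)] A bridge ends at $k$, or arrows from two different blocks end at $k$.
\item[(R2)] Some zigzag at $k$ is directed towards $k$.
\item[(R3)] A diagonal $\beta$ starts at $k$, and on each side of $\beta$ there is an arrow $\alpha$ ending at $k$ such that $\alpha\beta$ is not a zero relation.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two paths equivalent if they are linked by exchanging the terms of commutativity relations. By (F2), a path is zero exactly when some equivalent path contains a zero relation, and a non-zero path visits no vertex twice.

Let $p\ne0$ start at $k$ and let $\alpha$ end at $k$. Write each face $F$ through $\alpha$ as $\alpha q_F\gamma_F$, where $\gamma_F$ is an arrow. We claim that $\alpha p\ne0$ in each of two situations.
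\begin{enumerate}
\item[(i)] No path equivalent to $p$ begins with one of the $q_F$.
\item[(ii)] Exactly one $q_F$ begins such a path, and $\gamma_F$ has a second face $\gamma_Fr$. Moreover, whenever $q_Fp'$ is equivalent to $p$, the path $p'$ does not begin with an arrow that shares a face with the last arrow $\delta$ of $r$.
\end{enumerate}
Consider the paths $\alpha\tilde p$ with $\tilde p$ equivalent to $p$, and in case (ii) also the paths $rp'$. A term of a relation that occurs in $\alpha\tilde p$ but not in $\tilde p$ is some $\alpha q_F$. A term that occurs in $rp'$ but not in $p'$ lies within $r$, by the hypothesis on $\delta$. It equals $r$, because two faces share at most one arrow. So this set of paths is closed under equivalence and contains no zero relation, which proves the claim.

(R1) All paths equivalent to $p$ leave $k$ through the same block. Take for $\alpha$ a bridge or an arrow of another block, and apply (i).

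(R2) Let the zigzag be $\delta\gamma\alpha$. If (i) fails, then (ii) holds. Indeed, otherwise some $p'$ begins with $\gamma$, and $q_F\gamma$ is a zero relation.

(R3) Let $\beta$ end at $y$, and count whatever is attached to a vertex $\ne k,y$ of the polygon as lying on the side of that vertex. A non-zero path from $k$ can reach $y$ only through $\beta$, since $C_{ky}=1$. So it cannot leave a side once it has entered it. Hence one of the two sides is avoided by all paths equivalent to $p$; take $\alpha$ there. Each $q_F$ meets this side, unless $q_F=\beta$. In that case $\gamma_F$ is a diagonal by hypothesis, and any arrow following $\delta$ on a face enters this side. So (i) or (ii) holds.
\end{proof}

\subsection{Local moves}

\begin{lemma}\label{l:moves}
The mutation at $k$ is good, in both directions, in the following cases.
\begin{enumerate}
\item[(M0)] $k$ is a sink or a source.
\item[(M1)] $k$ has just two neighbours $b,c$ and lies on a long face. There is a zigzag $(k,b,\dots)$, and the second edge of this face at $c$ is a border edge. The mutation adds the diagonal $bc$.
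\item[(M2)] $k$ has just three neighbours, all in one block. One of them is an ear $x$, and there is a zigzag $(k,z,\dots)$ with $z\ne x$. The mutation \emph{detaches} $x$: the edge $kx$ becomes a bridge, and the rest of the block remains a block.
\item[(M3)] $k$ has just three neighbours in some block, none of them an ear. (Then $k$ has no other neighbours.)
\item[(M4)] $k\to y$ is the only arrow starting at $k$, the path $x\to k\to y$ is a zero relation, and $z\to k$ is a bridge. After the mutation $kx$ is a bridge, and $z$ has replaced $x$ in the triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{p:crit}. Case (M0) is clear. In (M1), let $b\to k\to c\to d$ run along the face. We use (R2) before the mutation, and afterwards the dual of (R2) for the zigzag $k\to b\to c\to d$. In (M2) we use (R2) before and the dual of (R1) after. In (M4) we use (R1) and its dual.

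In (M3), let $k\to y$ be the diagonal at $k$. The mutation reverses the two border edges at $k$, and for each of their ends $x$ it adds or erases the diagonal $xy$. So (R3) holds before and its dual after. Suppose $k$ had a neighbour $z$ outside the block. Keep only the block and $z$, and arrange $z\to k$ by mutating at $z$ if necessary. Mutation at $k$ then puts $y\to k$ on three faces, contrary to (F2).
\end{proof}

\subsection{Cores and branches}

A \emph{branch} with \emph{root} $v$ is a connected union of blocks, each a bridge or a triangle, that meets the rest of the quiver only in $v$. We require that $v$ lies in one of these blocks and every other vertex in at most two. The \emph{size} of the branch is its number of vertices other than $v$.

\begin{lemma}\label{l:branch}
Mutations at non-root vertices can \emph{straighten} a branch, that is, turn it into a path. Good mutations at non-root vertices connect any two branches that have the same size $\le4$ and the same number of triangles.
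\end{lemma}

\begin{proof}
A path can be reoriented at will by (M0). Take a triangle whose two corners away from the root carry only paths. After a suitable reorientation, (M4) at one of these corners moves an edge from its path to the other path. We can thus empty one path, and mutation at its corner then destroys the triangle. The first claim follows by induction.

If there is only one triangle, (M4) at its corner nearest the root moves it towards the root. Once it contains the root, we can adjust the two paths as above. With two triangles and size $4$ there are just two branches. They are interchanged by the mutation at the common vertex of the triangles, which is good by (R1).
\end{proof}

In particular, a branch of size $\le4$ that contains a bridge may be assumed to begin with a bridge of either orientation. We do this without mention.

\begin{lemma}\label{l:core}
A quiver of type $E_n$ consists of a \emph{core} $\gG$ with branches attached. Either $\gG$ is a single vertex carrying branches of sizes $1$, $2$ and $n-4$, or $\gG$ is a block with at least four vertices, each carrying at most one branch.
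\end{lemma}

\begin{proof}
Call a block special if it has at least four vertices, and a vertex special if it lies in at least three blocks. No vertex lies in four blocks, as this would give $\tilde D_4$.

Suppose there are two special objects, and join them by a shortest path, possibly of length zero. We find two non-adjacent neighbours off the path at each end $v$. For a special vertex, take them in two blocks that lead away from the other object. For a special block, take the neighbours of $v$ along the border. These are adjacent only if $v$ is an ear, cut off by a diagonal $ab$. In that case keep from the block only $v$ and the other face of $ab$. Mutate in turn at the vertices $\ne a,b$ of that face, deleting each afterwards; the last mutation erases $ab$. In all cases we obtain a tree of type $\tilde D$, contrary to (F1).

So there is at most one special object. If there is none, the quiver is a branch and has type $A$. If it is a vertex, straightening gives the sizes.
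\end{proof}

A vertex of the core is \emph{loaded} if it carries a branch, and \emph{bare} otherwise. A loaded vertex has a pendant in a suitable full subquiver. All branches have size at most $4$.

\subsection{Putting everything together}

The \emph{standard forms} with $n\in\{6,7,8\}$ vertices are listed below. The \emph{diamond} is a quadrilateral with one diagonal. A branch $(\ell,t)$ has size $\ell$ and $t$ triangles, where $0\le2t\le\ell$.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
name & core & branches & range\\ \hline
$Y(s,t)$ & one vertex & $(1,0)$, $(2,s)$, $(n-4,t)$ & $s\le t$ if $n=6$\\
$L(t)$ & diamond & $(1,0)$ and $(n-5,t)$ at the two ears & \\
$L'$ & diamond & $(1,0)$ at an ear, $(2,1)$ at the start of the diagonal & $n=7$\\
$Z_4(t)$ & $4$-cycle & $(1,0)$ at a vertex, $(n-5,t)$ at its successor & \\
$Z_5(t)$ & $5$-cycle & $(n-5,t)$ & \\
$Z_6$ & $6$-cycle & $(1,0)$, and for $n=8$ also $(1,0)$ at the opposite vertex & $n=7,8$\\
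$Z_7$ & $7$-cycle & $(1,0)$ & $n=8$\\
$U$ & see below & $(1,0)$ at $0$, and for $n=8$ also at $2$ & $n=7,8$\\
$W$ & see below & none & $n=7$\\ \hline
\end{tabular}
\end{center}

The core of $U$ is the cycle $0\to1\to3\to4\to5\to0$ together with $3\to2\to1$. The quiver $W$ is a triangle with an ear on two of its edges and a quadrilateral on the third; its two orientations are isomorphic. By Lemma~\ref{l:branch}, each description determines a quiver up to $\sim$.

\begin{prop}\label{p:red}
Every quiver of type $E$ is connected to a standard form by good mutations.
\end{prop}

\begin{prop}\label{p:inv}
The standard forms have invertible Cartan matrices and pairwise different associated polynomials.
\end{prop}

These propositions are proved in Sections~\ref{s:red} and~\ref{s:inv}.

\begin{proof}[Proof of the theorem]
By Rickard's theorem \cite{Ri}, (d) implies (c). A derived equivalence preserves perfect complexes and their Euler form, whose matrix is $C^T$, so (c) implies (b). By the two propositions, all our Cartan matrices are therefore invertible. The associated polynomial equals $\det(xC^T-C)$, so (b) implies (a). Finally, assume (a). Connect both quivers to standard forms. These have the same polynomial, so they coincide, and (d) follows.
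\end{proof}

\section{Reduction to the standard forms}\label{s:red}

Throughout this section $Q$ has type $E_n$ and core $\gG$. We write $|\gG|$ for the number of vertices of $\gG$.

\subsection{Fans}

Let $|\gG|\geq5$. We call $\gG$ a \emph{fan} with \emph{apex} $y$ if all its diagonals end at $y$. List the other vertices along the border as $r_0,\dots,r_s$. The \emph{word} $c_1\cdots c_s$ of the fan has $c_i=+$ if $r_{i-1}\to r_i$, and $c_i=-$ otherwise. Thus $yr_i$ is a diagonal exactly when $c_i\ne c_{i+1}$. We call $c_2,\dots,c_{s-1}$ the \emph{inner} letters.

Lemma~\ref{l:moves} provides the following good mutations. They remain valid with the signs interchanged or the word reversed.
\begin{enumerate}
\item[(a)] Two adjacent inner letters $c_i\neq c_{i+1}$ can be swapped, by (M3) at $r_i$.
\item[(b)] If $r_0$ is bare and $c_2,\dots,c_s$ are not all equal, then $c_1$ can be changed, by (M1) at $r_0$.
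\item[(c)] If the word is ${+}{-}{+}\cdots{+}$ and $r_1$ is bare, then $r_0$ can be detached, by (M2) at $r_1$. The new core is the cycle $y,r_1,\dots,r_s$. The inverse move \emph{absorbs} a bridge at $r_1$ into such a cycle.
\item[(d)] If $c_1\ne c_2$ and the branch at $r_1$ begins with a bridge $r_1z$, then $c_1$ and $c_2$ can be changed together, by (M4) at $r_1$. The vertices $z$ and $r_0$ trade places, each keeping what is attached beyond it.
\end{enumerate}
The zigzag in (b) is $(r_0,y,r_j,r_{j+1})$, taken in the quiver with $c_1=c_2$, where $yr_j$ is the first diagonal. The zigzag in (c) is $(r_1,r_2,y,r_s)$.

\begin{lemma}\label{l:fan}
Let $\gG$ be a fan. Assume that $s=3$ and the word is not constant, or that $s\ge4$ and the inner letters are not all equal. Then $Q\sim Q'$, where the core of $Q'$ is a cycle with $|\gG|-1$ vertices.
\end{lemma}

\begin{proof}
The vertices $r_1$ and $r_{s-1}$ are not both loaded, since the path $r_0,\dots,r_s$ with pendants at both has type $\tilde D$. So by (a) and (c) it suffices to reach a word in which one inner letter differs from all the other letters. We also use that a fan with just one diagonal can be read from either end of that diagonal.

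Let $s=3$. If the word does not alternate, we may take it to be ${+}{+}{-}$. The vertices $r_0$ and $r_1$ are not both loaded, as mutation at the ear $r_3$ would give a $5$-cycle with pendants at adjacent vertices. Passing to the apex $r_2$ interchanges them. So we may assume that $r_0$ is bare, and apply (b).

Let $s=4$. It suffices to achieve $c_1=c_4$. By (b), this is possible unless $c_1\ne c_4$ and both $r_0$ and $r_4$ are loaded. In that case arrange the word as ${+}{+}{-}{-}$. From the apex $r_2$ the border reads $r_1,r_0,y,r_4,r_3$, which contradicts the first sentence of the proof.

Let $s\ge5$, so that at most one vertex is loaded. If both signs occur twice among the inner letters, then $s=6$ and all vertices are bare. We can then reach ${+}{+}{+}{-}{-}{-}$, which contains $\tilde D_5$. So we may assume that exactly one inner letter is $-$. By (b) we can make both end letters $+$, unless, say, $c_1=-$ and $r_0$ is loaded. In that case arrange the word as ${-}{-}{+}\cdots{+}$ and pass to the apex $r_2$. Now both ends are bare.
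\end{proof}

\begin{lemma}\label{l:transfer}
Let $\gG$ be a cycle in which only a vertex $y$ and its two neighbours may be loaded. Then good mutations can transfer a bridge from the branch at one neighbour of $y$ to the (possibly empty) branch at the other.
\end{lemma}

\begin{proof}
Absorb the bridge, move the letter $-$ to position $s-1$ by (a), and detach $r_s$.
\end{proof}

\begin{lemma}\label{l:star}
Let $\gG$ consist of a triangle $k\to b\to c\to k$, ears $e$ on $kb$ and $f$ on $kc$, and one more face on $bc$. If the branch at $k$ has size $1$, then $Q\sim Q'$, where the core of $Q'$ is a cycle with $|\gG|$ vertices.
\end{lemma}

\begin{proof}
Orient the branch as $z\to k$ and mutate at $k$. The new faces are
\[
k\to c\to\dots\to b\to k,\qquad k\to z\to b\to k,\qquad k\to z\to f\to k,\qquad k\to e\to f\to k,
\]
and the first of them is long. The mutation is good: use (R1) before, and afterwards the dual of (R3) for the diagonal $b\to k$ and the arrows $k\to c$ and $k\to e$. The new core is a fan with apex $k$ and word ${+}\cdots{+}{-}{+}{-}$, so Lemma~\ref{l:fan} applies.
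\end{proof}

\subsection{Minimal cores}

For $|\gG|\ge5$, let $\gG^\circ$ be obtained from $\gG$ by erasing the diagonals that cut off ears. This is the effect on the underlying graph of mutating $\gG$ at all its ears. So $\gG^\circ$ has finite type, even with a pendant added at each loaded vertex that is not an ear. Let $\nu$ be the number of faces of $\gG^\circ$, and put $\nu=1$ if $|\gG|\le4$.

Call $Q$ \emph{minimal} if the pair $(|\gG|,\nu)$ is lexicographically smallest in its $\sim$-class. It suffices to prove Proposition~\ref{p:red} for minimal $Q$. By Lemma~\ref{l:fan}, a minimal core with five vertices is a cycle, and a minimal core with $\nu\ge2$ is not a fan.

\begin{lemma}\label{l:W}
If $Q$ is minimal and $\nu\ge2$, then $Q=W$.
\end{lemma}

\begin{proof}
At least two faces of $\gG^\circ$ are bounded by a single diagonal, and they are long. If both had five or more vertices, they would be two pentagons sharing an edge, which contain $\tilde D_5$. So one of them is a quadrilateral $y,u,v,z$ with diagonal $yz$. In $\gG$ it may be divided by $yv$ or by $zu$.

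We may assume that any branch at $u$ or $v$ is a path. Indeed, if some branch contains a triangle, then it is the only branch and $\gG^\circ$ consists of two quadrilaterals, so we can choose between them.

Let $H$ be the face of $\gG$ on the other side of $yz$. Call $y$ \emph{open} if the second edge of $H$ at $y$ is a border edge, and likewise for $z$.

\emph{Step 1. If $zu$ is present, then $z$ is not open; the same holds for $yv$ and $y$.}
Otherwise $v$ is an ear and there is a zigzag $(u,y,z,\dots)$. If $u$ is bare, (M2) at $u$ shrinks the core. If $u$ is loaded, (M4) at $u$ erases $yz$ and lowers $\nu$.

\emph{Step 2. The vertices $y$ and $z$ are not both open.}
Otherwise the quadrilateral is undivided, by Step 1. As $\gG$ is not a fan, $H$ is bounded by another diagonal, so $H$ is long and $|\gG|\ge7$. Hence one of $u,v$ is bare, say $v$. Now (M1) at $v$ adds $zu$ without changing $\nu$, contrary to Step 1.

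\emph{Step 3. Neither is open.}
Suppose $z$ is open, so that $zu$ is absent and $H$ is bounded by a diagonal $yw$. If $H$ is a triangle, then $yw$ does not cut off an ear, as $\gG$ is not a fan. Then (M3) at $z$ erases $yw$ and lowers $\nu$.

So $H$ is long. Since some diagonal avoids $y$, counting vertices gives $|\gG|=8$. Moreover $H$ is a quadrilateral $y,z,a,w$, and there are exactly two further faces on this side of $yz$, both triangles. If both lie beyond $yw$, then $y$ has four pairwise non-adjacent neighbours in $\gG^\circ$, which gives $\tilde D_4$. Otherwise there are ears on $yw$ and on $aw$. The inverse of (M1) at the second ear erases $aw$ and leaves a fan with $\nu=2$, which is impossible.

\emph{Step 4. The face $H$ is a triangle $y,z,w$, with ears $g$ on $yw$ and $h$ on $zw$.}
Both edges of $H$ next to $yz$ are diagonals. If $H$ is long, then $|\gG|=8$ and $H$ is a quadrilateral $y,z,a,w$ with ears on $za$ and $yw$. Then (M2) at $a$ shrinks the core. So $H$ is a triangle. If two vertices lay beyond $yw$, only one would lie beyond $zw$, and $y$ would have four pairwise non-adjacent neighbours in $\gG^\circ$. The same applies to $zw$, and the claim follows.

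Thus $|\gG|=7$. Both $y$ and $z$ have three pairwise non-adjacent neighbours in $\gG^\circ$, so they are bare.

\emph{Step 5. Conclusion.}
By symmetry, assume that $zu$ is absent and that $z\to y$. Mutate at $z$. This erases $yw$ and $hw$, adds $vh$, and adds or erases $yv$. The new faces are $y\to z\to w\to g\to y$, $z\to v\to h\to z$, and the divided or undivided quadrilateral $y,u,v,z$. The mutation is good by (R3) and its dual, applied to $zy$ with the edges $zv$ and $zw$.

If $yv$ was present, the result is a fan with apex $z$ and $\nu=2$, which is impossible. Hence $\gG$ is $W$, and so is the new core. In it $v$ plays the role of $w$, while $g$ and $w$ play the roles of $u$ and $v$. Mutation at $y$ does the same for $u$ and $h$. So if $n=8$, at most two such mutations bring the loaded vertex to the position of $w$. Lemma~\ref{l:star} then gives a cycle with seven vertices as core, contrary to minimality. Therefore $Q=W$.
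\end{proof}

\begin{lemma}\label{l:U}
If $Q$ is minimal, $|\gG|\ge6$ and $\nu=1$, then $Q\sim U$ or $Q\sim Q'$, where the core of $Q'$ is a cycle.
\end{lemma}

\begin{proof}
The core is a central face with a set $S$ of ears, and we may assume $S\neq\emptyset$. Number the border by $\mathbb Z/m$, following the orientation of the central face. No two elements of $S$ are consecutive.

Suppose that only ears are loaded, and straighten the branches. Mutation at a loaded ear puts it on the central face and makes the next vertex of its path an ear. Repeating this, and then mutating at all ears, we reach a cycle, which has type $D$. So some vertex outside $S$ is loaded, say $0$, and $m\le7$.

If $m=7$, the branch at $0$ has size $1$ and is the only one. If $m=6$, we look at the cycle $\gG^\circ$. By \eqref{e:tree}, the branch at $0$ has size $1$ and there is no pendant at $\pm1$. Pendants at $0$ and at one of $\pm2$ would give $\tilde D_6$. Hence:
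\begin{equation}\label{e:hex}
\text{for $m=6$, the branch at $0$ has size $1$, and outside $S$ only $0$ and $3$ can be loaded.}
\end{equation}
We make three observations.
\begin{enumerate}
\item[(i)] No two ears are at distance $3$. Otherwise one of the two vertices between them is bare, and (M2) there shrinks the core.
\item[(ii)] If $j=i\pm2$ is bare, (M1) at $j$ interchanges $S=\{i\}$ and $S=\{i,j\}$.
\item[(iii)] $S$ is not $\{1\}$ or $\{1,3\}$, nor dually $\{-1\}$ or $\{-1,-3\}$. Otherwise $\gG$ is a fan with apex $2$, with $r_0=1$ and $r_1=0$, whose inner letters are all equal. Move (d) changes $c_2$, and then Lemma~\ref{l:fan} shrinks the core.
\end{enumerate}

Let $m=7$. By (i), $S$ consists of one term or two consecutive terms of the sequence $2,4,6,1,3,5$. By (ii) we can reach $S=\{1\}$, contrary to (iii).

Let $m=6$. By (i), the elements of $S$ have the same parity. Suppose they are odd. If $S=\{1,3,5\}$, apply Lemma~\ref{l:star}. By (ii), the set $\{3\}$ leads to $\{1,3\}$. The set $\{1,5\}$ leads to $\{1\}$ or $\{5\}$, because one of its ears is bare. So all remaining odd cases contradict (iii).

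Now let $S\subseteq\{2,4\}$. If $3$ is loaded, renaming it $0$ returns us to the odd case. If $3$ is bare and $n=7$, then $Q\sim U$ by (ii). If $3$ is bare and $n=8$, one ear has a pendant, and by (ii) we may assume $S=\{2,4\}$. The two possible positions of the pendant both arise from the quiver with $m=7$, $S=\{2,5\}$ and a pendant at $0$, by (M2) at $3$ and at $4$ respectively. One of the two is connected to $U$ by (ii), so both are.
\end{proof}

\subsection{Vertices, diamonds and cycles}

\begin{proof}[Proof of Proposition~\ref{p:red}]
By the previous subsection, three kinds of core remain.

\emph{A vertex.} Lemmas~\ref{l:branch} and~\ref{l:core} give $Q\sim Y(s,t)$.

\emph{A diamond, with $Q$ minimal.} Let the branches have sizes $a,c\geq0$ at the ends of the diagonal and $b,d\geq0$ at the ears. If one of the first two begins with a bridge, (M4) at its root gives a one-vertex core with branches of sizes $a+c+1$, $b+1$ and $d+1$. By minimality these two branches contain no bridge, so $a+c$ is even.

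After straightening, the same mutation shows that $Q$ has type $\sT_{a+c+1,\,b+1,\,d+1}$; this also holds for $a=c=0$. There are thus two possibilities. If $a+c=0$, then $\{b,d\}=\{1,n-5\}$ and $Q\sim L(t)$. Otherwise $a+c=2$, $n=7$ and $\{b,d\}=\{0,1\}$, and a triangle is attached at one end of the diagonal. Mutation at its root is good by (R1), and yields the quiver with the triangle at the other end. So $Q\sim L'$.

\emph{A cycle of length $m$.} Some vertex is loaded, since $Q$ does not have type $D$. For $m=7$ we get $Z_7$. For $m=6$ the argument for \eqref{e:hex} gives $Z_6$. For $m=5$, no two loaded vertices are adjacent, so there are at most two. If there are two, one branch has size $1$, and Lemma~\ref{l:transfer} moves it to the other. Thus $Q\sim Z_5(t)$.

Let $m=4$. If all four vertices are loaded, absorb one pendant. Then apply (d) at $r_2$, (b) at $r_0$ and (c) at $r_1$:
\[
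{+}{-}{+}\ \longrightarrow\ {+}{+}{-}\ \longrightarrow\ {-}{+}{-}\ \longrightarrow\ \text{a $4$-cycle with $r_3$ bare}.
\]
If exactly three vertices are loaded, one of the two opposite branches has size $1$, and we transfer it to the other. If only one vertex, or only two opposite vertices, were loaded, then straightening, transferring and \eqref{e:tree} would give type $D$. So we may assume that exactly two adjacent vertices are loaded. By \eqref{e:tree}, their branches have sizes $1$ and $n-5$. The branch of size $1$ can be transferred to either side of the other one, so $Q\sim Z_4(t)$.
\end{proof}

\section{The polynomials of the standard forms}\label{s:inv}

For a quiver with invertible Cartan matrix $C$, put
\[
d=\det C,\qquad \tau=\tr(CC^{-T})=\sum_{i,j}C_{ij}(C^{-1})_{ij},\qquad A=C^{-1}+C^{-T},\qquad a=\det A.
\]
The associated polynomial $p(x)=\det(xC^T-C)$ determines $n$ and these three numbers, because
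\[
p(x)=d\,(x^n-\tau x^{n-1}+\cdots)\qquad\text{and}\qquad p(-1)=(-1)^nd^2a .
\]
We write $\varepsilon_i$ for the standard basis vectors.

\begin{lemma}\label{l:glue}
Let $Q$ be the union of full subquivers $Q_1$ and $Q_2$ that share only a vertex $v$. Then $d=d_1d_2$. If $d\ne0$, then $\tau=\tau_1+\tau_2-1$ and $A=A_1+A_2-2\varepsilon_v\varepsilon_v^T$, where the matrices are extended by zeros.
\end{lemma}

\begin{proof}
By (F2), $C$ restricts to $C_1$ and $C_2$, and $C_{ij}=C_{iv}C_{vj}$ when $i$ and $j$ lie in different parts. Subtract $C_{iv}$ times row $v$ from each row $i\ne v$ of $Q_1$. This makes $C$ block triangular and gives $d=d_1d_2$. Multiplying out shows that $C^{-1}=C_1^{-1}+C_2^{-1}-\varepsilon_v\varepsilon_v^T$, and the other formulas follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inv}]
We first treat the blocks. A bridge has $d=\tau=1$ and $A=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. For an $m$-cycle, let $R$ be its adjacency matrix and $J$ the all-ones matrix. Then
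\[
C=J-R^{-1},\qquad C^{-1}=\tfrac1{m-1}J-R,\qquad d=m-1,\qquad\tau=0 .
\]
For a triangle this gives $A=I$. For the $5$-cycle on $0,\dots,4$ it gives $\det A=\frac12$ and $A(\varepsilon_2+\varepsilon_3)=\varepsilon_0$, so $(A^{-1})_{00}=0$.

For the diamond, with the ears in the two middle positions,
\[
C=\left(\begin{smallmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\\1&0&0&1\end{smallmatrix}\right),\qquad
2C^{-1}=\left(\begin{smallmatrix}1&-1&-1&1\\1&1&-1&-1\\1&-1&1&-1\\-1&1&1&1\end{smallmatrix}\right),\qquad
A=\left(\begin{smallmatrix}1&0&0&0\\0&1&-1&0\\0&-1&1&0\\0&0&0&1\end{smallmatrix}\right),\qquad d=2 .
\]
For the core of $U$, with vertices $0,\dots,5$,
\[
C=\left(\begin{smallmatrix}1&1&0&1&1&0\\0&1&0&1&1&1\\0&1&1&0&0&0\\1&1&1&1&1&1\\1&1&0&0&1&1\\1&1&0&1&0&1\end{smallmatrix}\right),\quad
4C^{-1}=\left(\begin{smallmatrix}1&-3&-1&1&1&1\\1&1&3&-3&1&1\\-1&-1&1&3&-1&-1\\1&1&-1&1&-3&1\\1&1&-1&1&1&-3\\-3&1&-1&1&1&1\end{smallmatrix}\right),\quad
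2A=\left(\begin{smallmatrix}1&-1&-1&1&1&-1\\-1&1&1&-1&1&1\\-1&1&1&1&-1&-1\\1&-1&1&1&-1&1\\1&1&-1&-1&1&-1\\-1&1&-1&1&-1&1\end{smallmatrix}\right).
\]
Here $d=4$ and $\det A=1$. Also $A(\varepsilon_3+\varepsilon_4)=\varepsilon_0$ and $A(\varepsilon_1+\varepsilon_2+\varepsilon_3-\varepsilon_5)=2\varepsilon_2$. So the submatrix of $A^{-1}$ on $\{0,2\}$ is $\operatorname{diag}(0,\frac12)$.

No matrix is needed for $W$. Add a pendant at the vertex $w$ of Lemma~\ref{l:W}. The mutations in Lemmas~\ref{l:star} and~\ref{l:fan} lead from this quiver to $Z_7$. It therefore has type $E_8$, and these mutations are good. By Lemma~\ref{l:glue}, $W$ has the same $d=6$ and $\tau=0$ as $Z_7$.

Next we attach the branches. Each triangle doubles $d$ and lowers $\tau$ by $1$, while a bridge changes neither. To find $a$, eliminate the non-root vertices of a branch, starting from its far end.
\begin{itemize}
\item A path of size $\ell$ contributes the factor $\ell+1$ and lowers the diagonal entry of $A$ at the root by $\ell/(\ell+1)$.
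\item A branch with one triangle, placed at its far end, contributes the factor $1$ and lowers that entry by $1$.
\item In a branch with two triangles, their common vertex gives a zero row of $A$. So does the root of the triangle in $L'$.
\end{itemize}
For example,
\[
a(Y(1,0))=2(n-3)\bigl(2-\tfrac12-1-\tfrac{n-4}{n-3}\bigr)=5-n,\qquad
a(L(0))=2(n-4)\bigl(\tfrac12\cdot\tfrac1{n-4}-1\bigr)=9-2n .
\]
For $U$ we get $a=2$ if $n=7$, and $a=4\,(1-\frac12\cdot\frac12)=3$ if $n=8$. The following table lists all standard forms by $d$. Where several share a value of $d$, it gives $a$, except that for $d=6$ it gives $\tau$.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$d$ & standard forms\\ \hline
1 & $Y(0,0)$\\
2 & $Y(0,1)$: $-1$;\quad $Y(1,0)$: $5-n$;\quad $L(0)$: $9-2n$\\
3 & $Z_4(0)$\\
4 & $L(1)$: $-2$;\quad $Y(1,1)$: $-1$;\quad $L'$, $Y(0,2)$: $0$;\quad $Z_5(0)$: $(n-4)/2$;\quad $U$: $n-5$\\
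5 & $Z_6$\\
6 & $Z_4(1)$: $\tau=-1$;\quad $W$, $Z_7$: $\tau=0$\\
8 & $Y(1,2)$: $0$;\quad $Z_5(1)$: $1/2$\\ \hline
\end{tabular}
\end{center}

The forms $Y(1,0)$ and $U$ require $n\geq7$. The forms $L'$ and $W$ occur only for $n=7$, and $Y(0,2)$ and $Z_7$ only for $n=8$. So for each $n$ the values within a row are distinct.
\end{proof}

\begin{remark}
There are $6$, $14$ and $15$ standard forms for $n=6,7,8$. These numbers, and the values of $d$, $\tau$ and $a$ above, agree with the tables computed in \cite{BHL}.
\end{remark}

\end{document}
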